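# Self-avoiding Tethered Membranes at the Θ-point: One Fixed Point and No Separatrix

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two interactions compete at the Θ-point of a $D$-dimensional tethered membrane in $d$ dimensions: a 3-body repulsion and a modified 2-body interaction. Their crossover near $D=4/3$, $d=6$ has been described by two fixed points which exchange stability along a separatrix. We show that this description omits a graph of leading order, a triangle of modified 2-body interactions which generates the 3-body interaction. The complete 1-loop flow has a single stable fixed point, which attracts all repulsive couplings. The separatrix disappears and is not restored at any order of the double $\varepsilon$-expansion. We obtain in closed form the leading size, crossover and correction-to-scaling exponents, the logarithmic corrections at the crossing, and the leading poles at $D=4/3$ of all orders of the two ordinary $\varepsilon$-expansions.

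# 1 Introduction

A tethered membrane is a $D$-dimensional network of fixed connectivity which fluctuates in $d$-dimensional space. Its crumpled phase is described by a generalized Edwards model [1]. David, Duplantier and Guitter showed that this model is renormalizable, by means of a multilocal operator product expansion (MOPE) [2, 3], and its size exponent is known to two loops [4].

At the Θ-point the 2-body contact interaction is tuned to zero. Two interactions can then take over [2]: the Laplacian of the 2-body contact potential, with coupling $b$, and the 3-body contact potential, with coupling $w$. With $\nu=(2-D)/2$, their dimensions are

$$\varepsilon_b=3D-2-\nu d\ ,\qquad \varepsilon_w=3D-2\nu d\ . \tag{1.1}$$

Both vanish at $D=4/3$, $d=6$, which we call the crossing point.

Wiese and David [5] introduced a double $\varepsilon$-expansion around this point. They found two non-trivial fixed points, one with $w=0$ and one with $w\neq0$. These shift the size exponent by

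$$\delta\nu_2=\varepsilon_b/10\qquad\text{and}\qquad\delta\nu_3=\varepsilon_w/21 \tag{1.2}$$

respectively, and the one with the larger shift is stable. The $(d,D)$ plane would thus contain two interacting Θ-regimes, separated by the line $21\varepsilon_b=10\varepsilon_w$, i.e. $d=108D-138$. Accounts of this work are given in [6, 7], and the estimate of the Θ-exponent in [4] is based on it. We know of no later change to these flow equations.

In this paper we show that the 1-loop flow contains one more term, of the same order as those kept in [5]. As a result $\delta\nu=\nu^\star-\nu$ is not the larger of the two numbers (1.2), but the larger root of

$$(\delta\nu-\delta\nu_2)(\delta\nu-\delta\nu_3)=\frac{3}{140}\,\delta\nu^2\ . \tag{1.3}$$

Explicitly, whenever $\varepsilon_b$ or $\varepsilon_w$ is positive,

$$\boxed{\ \nu^\star=\frac{2-D}{2}+\frac{21\varepsilon_b+10\varepsilon_w+\sqrt{441\varepsilon_b^2-402\,\varepsilon_b\varepsilon_w+100\,\varepsilon_w^2}}{411}+\mathcal O(\varepsilon^2)\ } \tag{1.4}$$

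The quadratic form under the root is positive definite, so $\nu^\star$ has no kink. The 3-body Θ-point and the modified 2-body Θ-point are two limits of one fixed point.

The MOPE and the idea of the double expansion are taken from [2, 3, 5]. The triangle itself appears in [2] as a configuration which is not divergent in the Edwards model. An analogous mixing of derivative and non-derivative marginal interactions occurs in higher-derivative scalar theories [8].

The plan is the following. Section 2 defines the model and lists all 1-loop graphs. They are evaluated in section 3, where the new divergence is also checked on the third virial coefficient. Section 4 gives the flow and its fixed point, section 5 treats higher orders, and section 6 collects the exponents. Appendix A proves that the fixed point is globally attractive, and appendix B contains a second check.

# 2 The Model

## 2.1 Hamiltonian and normalizations

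We adopt the normalizations of [5]:

$$\int_x=\frac{\Gamma(D/2)}{2\pi^{D/2}}\int d^Dx\ ,\qquad \int_p=\pi^{-d/2}\int d^dp\ ,\qquad \tilde\delta(r)=\int_p e^{ipr}\ . \tag{2.1}$$

The bare Hamiltonian is

$$\mathcal H=\frac1{2-D}\int_x\frac12(\nabla r_0)^2+t_0O_t+b_0O_b+w_0O_w\ , \tag{2.2}$$

where the interactions, evaluated on $r_0$, are

$$\begin{aligned}
O_t&=\int_x\int_y\tilde\delta(r(x)-r(y))\ ,\\
O_b&=\int_x\int_y\int_p p^2\,e^{ip(r(x)-r(y))}\ ,\\
O_w&=\int_x\int_y\int_z\tilde\delta(r(x)-r(y))\,\tilde\delta(r(x)-r(z))\ .
\end{aligned} \tag{2.3}$$

We call $O_b$ a dumbbell. The physical domain is the quadrant $b\ge0$, $w\ge0$. The coupling $t$ is tuned to the Θ-point, except in section 6.1. In [5] the 3-body coupling is written $w=bg$, and $g$ has dimension $\varepsilon_g=\varepsilon_w-\varepsilon_b$.

In the free theory $\langle e^{ip(r(x)-r(y))}\rangle_0=e^{-p^2|x-y|^{2\nu}}$, and

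$$e^{ik_1r(x_1)}\,e^{ik_2r(x_2)}=e^{k_1\cdot k_2\,|x_1-x_2|^{2\nu}}:e^{ik_1r(x_1)+ik_2r(x_2)}:\ . \tag{2.4}$$

## 2.2 The MOPE and power counting

We use the following results of [2, 3].

- Short-distance singularities occur when end-points of interactions coalesce into clusters ("atoms"), and the resulting connected graph ("molecule") contains a loop.
- A molecule with $A$ atoms is expanded, by means of (2.4), in $A$-body contact operators. These may carry derivatives of the $\delta$-functions and insertions of derivatives of $r$.
- The divergences are removed to all orders by counterterms proportional to the relevant and marginal operators.

The all-order proof is written out in [3] for the Edwards model. The formalism is extended to the interactions (2.3) in [2, 3] and used for them in [5]. We need the last statement beyond one loop only in section 5.

Consider an $A$-body operator with $j$ derivatives on the $\delta$-functions and insertions $\nabla^{\sigma_i}r$. At the crossing point, where $\nu=1/3$, its coupling has dimension

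$$AD-(A-1)\nu d-j\nu-\sum_i(\sigma_i-\nu)=2-\frac{2A}3-\frac j3-\sum_i\Big(\sigma_i-\frac13\Big)\ . \tag{2.5}$$

Among rotation-invariant operators, the identity and $O_t$ are therefore relevant. The marginal ones are $(\nabla r)^2$, $O_b$ and $O_w$. All others are irrelevant.

## 2.3 The list of 1-loop graphs

A product of $m$ dumbbells and $n$ 3-body vertices contains $m+2n$ momentum integrals. If it is contracted into $A$ atoms, $A-1$ of these momenta are external. Hence

$$\text{number of loops}=m+2n-A+1\ . \tag{2.6}$$

The loop expansion thus counts $w$ like $b^2$, as does the expansion of [5], where $b$ and $g$ have the same order. One loop means $m+2n=A$.

Two observations shorten the list.

1. A dumbbell whose removal disconnects the molecule (a bridge) carries only external momentum. Its factor $p^2$ is then quadratic in the external momenta.
2. A dumbbell with both ends in one atom decouples when the other momentum $k$ entering that atom vanishes. Its connected contribution is $\mathcal O(k^2)$.

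The 1-loop molecules are then as follows.

- **$A=1$.** A single dumbbell renormalizes the elastic term.
- **$A=2$.** We need the term of order $k^2$. It comes from a 3-body vertex with two legs in one atom, and from two parallel dumbbells. The only other molecule, a bridge together with a closed dumbbell, is $\mathcal O(k^4)$.
- **$A=3$.** We need the term of order $k^0$, so bridges and closed dumbbells are excluded. Two molecules remain. One is a 3-body vertex with a leg in each atom and a dumbbell joining two of the atoms. The other is a triangle of three dumbbells.

The triangle is absent from [5]. The expansion (8.23) there keeps the order $b^2g$ but not the order $b^3$. In the multiplicative scheme of that paper, the triangle would require a term $b^2/g$ in $Z_g$.

# 3 The 1-loop Counterterms

## 3.1 Extraction of the residues

All residues may be evaluated at the crossing point, since corrections in $\varepsilon_b,\varepsilon_w$ contribute only at higher order. For $d=6$,

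$$\int_q q^{2j}e^{-sq^2}=s^{-3},\quad 3s^{-4},\quad 12s^{-5},\quad 60s^{-6}\qquad (j=0,1,2,3)\ . \tag{3.1}$$

In each of our molecules, $h\le3$ atoms consist of two points, at distances $a_1,\dots,a_h$. The MOPE coefficient will turn out to be proportional to $s^{-2h}$, where $s=\sum_i\alpha_i$ and $\alpha_i=a_i^{2/3}$. Since $\int_a=\int da\,a^{1/3}=\frac32\int\alpha\,d\alpha$, Dirichlet's integral gives

$$\int_{a_1}\!\cdots\!\int_{a_h}s^{-2h}=\frac{(3/2)^h}{(2h-1)!}\int\frac{ds}{s}=K_h\int\frac{dl}{l}\ ,\qquad K_1=1,\quad K_2=\frac14,\quad K_3=\frac3{160}\ , \tag{3.2}$$

with $s=l^{2/3}$. The integrand is singular only when all distances vanish together. There are therefore no subdivergences, and the residue does not depend on the shape of the cutoff.

Away from the crossing point, the integral of a coefficient over $l<1/\mu$ behaves as $c\,\mu^{-\delta}/\delta$. Here $c$ is the residue, and $\delta$ is the total dimension of the contracted couplings minus that of the generated one. If the contraction can be made in $N$ ways, the expansion of $e^{-\mathcal H}$ requires the counterterm

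$$\frac{(-b)^m(-w)^n}{m!\,n!}\ \frac{N\,c}{\delta}\ . \tag{3.3}$$

## 3.2 The known graphs

We rederive the four known residues, to check our conventions.

*One dumbbell.* Expanding the normal product to second order in the distance $a$ gives $-\frac{p^2a^2}{dD}\,\frac12(\nabla r)^2$. With $a^2=s^3$ and $dD=8$, the coefficient of $\frac12(\nabla r)^2$ is

$$-\frac{s^3}{8}\int_p p^4e^{-sp^2}=-\frac32\,s^{-2}\ . \tag{3.4}$$

*One 3-body vertex.* Let the two coalescing legs carry momenta $k/2\pm q$. By (2.4) they give $\int_qe^{s(k^2/4-q^2)}$. The coefficient of $k^2$, that is of $O_b$, is $\frac14s^{-2}$.

*Two dumbbells.* With momenta $k/2\pm q$, the product of the two factors $p^2$ has angular average $q^4+(\frac12-\frac1d)k^2q^2+\mathcal O(k^4)$. It multiplies $e^{s(k^2/4-q^2)}$. The coefficient of $k^2$ is

$$\frac s4\cdot12s^{-5}+\frac13\cdot3s^{-4}=4s^{-4}\ . \tag{3.5}$$

*A dumbbell and a 3-body vertex.* At zero external momenta the coefficient of $O_w$ is $\int_qq^2e^{-sq^2}=3s^{-4}$. There are three pairs of legs and two orientations of the dumbbell, so $N=6$. The same coefficient, with $N=2$, describes $O_bO_t\to O_t$.

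## 3.3 The triangle

Let dumbbell $i$, with momentum $p_i$, join atom $i$ to atom $i+1$, with indices modulo 3. Atom $i$ then holds the charges $p_i$ and $-p_{i-1}$, and its external momentum is $k_i=p_i-p_{i-1}$. By (2.4) the product of the three dumbbells becomes

$$\int_{p_1}\int_{p_2}\int_{p_3}p_1^2\,p_2^2\,p_3^2\ \exp\Big(-\sum_i\alpha_i\,p_i\cdot p_{i-1}\Big)\prod_ie^{ik_ir(x_i)}+\dots \tag{3.6}$$

We change variables to $k_1$, $k_2$ and $q=p_3$, with unit Jacobian. The leading operator is obtained by setting $k_i=0$ in the prefactor, so that all $p_i$ equal $q$. The integrals over $k_1$ and $k_2$ then produce the two $\delta$-functions of $O_w$, with coefficient

$$\int_qq^6e^{-sq^2}=60\,s^{-6}\ . \tag{3.7}$$

By (3.2) its integral diverges logarithmically, with residue $60K_3=9/8$.

The multiplicity is the number of pairings of the six end-points in which no dumbbell is paired with itself. By inclusion–exclusion it is $15-9+3-1=8$, and all eight pairings are triangles.

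The results are collected in table 1. The first four residues agree with equations (8.24)–(8.27) of [5].

| contraction | coefficient | $c$ | $N$ | $\delta$ |
|---|---|---|---|---|
| $O_b\to\frac12(\nabla r)^2$ | $-\frac32s^{-2}$ | $-3/2$ | 1 | $\varepsilon_b$ |
| $O_w\to O_b$ | $\frac14s^{-2}$ | $1/4$ | 3 | $\varepsilon_w-\varepsilon_b$ |
| $O_bO_b\to O_b$ | $4s^{-4}$ | $1$ | 2 | $\varepsilon_b$ |
| $O_bO_w\to O_w$ | $3s^{-4}$ | $3/4$ | 6 | $\varepsilon_b$ |
| $O_bO_bO_b\to O_w$ | $60s^{-6}$ | $9/8$ | 8 | $3\varepsilon_b-\varepsilon_w$ |
| $O_bO_t\to O_t$ | $3s^{-4}$ | $3/4$ | 2 | $\varepsilon_b$ |

Table 1: The 1-loop residues at $D=4/3$, $d=6$.

## 3.4 A check: the third virial coefficient

The new divergence can be seen in an observable, without using the MOPE. Take three finite membranes of internal size $L$ and volume $\mathcal V=\int_x1$. Let $\mathcal Z_{3,c}$ be the connected part of their averaged mutual Boltzmann weight, integrated over their relative positions. The measure is the one for which $\tilde\delta$ has unit integral. Define $w_{\rm eff}=-\mathcal Z_{3,c}/(6\mathcal V^3)$, so that $w_{\rm eff}=w$ at first order.

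A dumbbell between two membranes gives a factor $-2bp^2$. If it is a bridge, the integration over relative positions forces $p=0$ and the graph vanishes. For $w=0$ the first non-zero term is therefore the triangle:

$$w_{\rm eff}=w+\frac43\,b^3\int_pp^6\,S(p)^3+\mathcal O(bw,\,w^2,\,b^4)\ . \tag{3.8}$$

Here $S(p)=\mathcal V^{-1}\int_x\int_y\langle e^{ip(r(x)-r(y))}\rangle_0$ is the structure factor. At the crossing point $\int_p=\int dp\,p^5$, and for $p\gg L^{-1/3}$

$$S(p)\simeq\int_0^\infty da\,a^{1/3}e^{-p^2a^{2/3}}=\frac{3}{2p^4}\ . \tag{3.9}$$

An internal short-distance cutoff $a_0$ restricts the momenta to $p\lesssim a_0^{-1/3}$. The second term of (3.8) thus behaves as

$$\frac43\cdot\frac{27}8\cdot\frac13\,b^3\ln\frac L{a_0}=\frac32\,b^3\ln\frac L{a_0}\ . \tag{3.10}$$

This agrees with table 1, which gives $\frac8{3!}\cdot\frac98=\frac32$.

For $w=0$, (3.10) is the lowest non-vanishing order of the observable. No renormalization of $b$ or $r$ can absorb it. The model with $w=0$ is therefore not closed under renormalization at the crossing point.

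# 4 The Renormalization Group Flow

## 4.1 RG functions

Put $r_0=Z^{1/2}r$. Under this rescaling $b_0$ acquires a factor $Z^{d/2+1}$ and $w_0$ a factor $Z^d$. Equation (3.3) and table 1 give, at one loop,

$$\begin{aligned}
Z&=1+\frac b{\varepsilon_b}\ ,\\
b_0&=\mu^{\varepsilon_b}Z^{d/2+1}\Big[b+\frac{b^2}{\varepsilon_b}-\frac34\,\frac{w}{\varepsilon_w-\varepsilon_b}\Big]\ ,\\
w_0&=\mu^{\varepsilon_w}Z^{d}\Big[w+\frac92\,\frac{bw}{\varepsilon_b}-\frac32\,\frac{b^3}{3\varepsilon_b-\varepsilon_w}\Big]\ .
\end{aligned} \tag{4.1}$$

We apply $\mu\,\partial/\partial\mu$ at fixed bare couplings. At this order each denominator $\delta$ is cancelled by the canonical scaling of its numerator. With $d=6$ in the powers of $Z$ we find

$$\beta_b=-\varepsilon_b\,b+5b^2-\frac34\,w\ , \tag{4.2}$$

$$\beta_w=-\varepsilon_w\,w+\frac{21}2\,bw-\frac32\,b^3\ , \tag{4.3}$$

$$\nu(b,w)=\nu-\frac12\,\mu\frac{\partial}{\partial\mu}\ln Z=\nu+\frac b2\ . \tag{4.4}$$

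In terms of $g=w/b$, equation (4.3) becomes

$$\beta_g=-\varepsilon_g\,g+\frac{11}2\,bg+\frac34\,g^2-\frac32\,b^2\ . \tag{4.5}$$

This is equation (8.34) of [5], plus the last term. All four terms have the same order. The line $g=0$ is no longer invariant, so the pure modified 2-body fixed point does not exist.

A redefinition $w\to w+\text{const}\cdot b^2$ would redistribute the coefficients of (4.2) and (4.3). It leaves (4.4) and the fixed point value of $b$ unchanged, and so cannot remove the effect.

## 4.2 The fixed point

The only fixed point on the axes is the Gaussian one. For $b>0$ set

$$X=5b-\varepsilon_b\ ,\qquad Y=\frac{21}2\,b-\varepsilon_w\ . \tag{4.6}$$

The fixed point conditions are $w=\frac43bX$ and

$$Q(b)\equiv XY-\frac98\,b^2=\frac{411}8\,b^2-\frac{21\varepsilon_b+10\varepsilon_w}2\,b+\varepsilon_b\varepsilon_w=0\ . \tag{4.7}$$

With $\delta\nu=b/2$, this is equation (1.3).

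A solution is physical if and only if $X$ and $Y$ are positive, that is if $b>b_m=\max(\varepsilon_b/5,\,2\varepsilon_w/21)$.

- If $b_m\le0$, then $XY\ge\frac{105}2b^2$ for all $b>0$, and there is no solution.
- If $b_m>0$, then $Q(b_m)=-\frac98b_m^2<0$. Exactly one root of the parabola $Q$ lies above $b_m$.

This root is

$$b^\star=\frac2{411}\Big(21\varepsilon_b+10\varepsilon_w+\sqrt R\Big)\ ,\qquad w^\star=\frac43\,b^\star(5b^\star-\varepsilon_b)>0\ , \tag{4.8}$$

where

$$R=441\varepsilon_b^2-402\,\varepsilon_b\varepsilon_w+100\,\varepsilon_w^2=\Big(21\varepsilon_b-\frac{67}7\varepsilon_w\Big)^2+\frac{411}{49}\,\varepsilon_w^2\ . \tag{4.9}$$

Inserting (4.8) in (4.4) gives (1.4). Without the triangle, $R$ would be the square $(21\varepsilon_b-10\varepsilon_w)^2$, whose zero is the separatrix of [5]. With it, $R$ vanishes only at the crossing point.

Since $b^\star>b_m$, the membrane is strictly more swollen than either value (1.2) predicts. On the former separatrix, (1.3) shows that $\delta\nu$ is larger by a factor $(1-\sqrt{3/140})^{-1}\approx1.17$.

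## 4.3 Stability

The correction-to-scaling exponents $\omega_\pm$ are the eigenvalues of

$$\Omega=\frac{\partial(\beta_b,\beta_w)}{\partial(b,w)}=\begin{pmatrix}5b+X&-\frac34\\[2pt] \frac{21}2w-\frac92b^2&Y\end{pmatrix}\ . \tag{4.10}$$

At the fixed point, using $w=\frac43bX$ and $XY=\frac98b^2$,

$$\operatorname{tr}\Omega=5b^\star+X+Y\ ,\qquad \det\Omega=b^\star\Big(5Y+\frac{21}2X-\frac94b^\star\Big)=b^\star Q'(b^\star)=\frac12\,b^\star\sqrt R\ . \tag{4.11}$$

Both are positive, so the fixed point is IR stable.

There is also a uniform gap. Put $x=X/b^\star$, $y=Y/b^\star$ and $\omega=(\frac52+u)\,b^\star$. The eigenvalue equation becomes

$$u^2-(x+y)\,u+8x+\frac52\,y-\frac{17}2=0\ . \tag{4.12}$$

Since $xy=9/8$, we have $8x+\frac52y\ge\sqrt{90}>\frac{17}2$. Both roots therefore have positive real part, and

$$\operatorname{Re}\omega_\pm>\frac52\,b^\star=5\,(\nu^\star-\nu)\ . \tag{4.13}$$

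An exchange of stability would require an exponent $\omega$ to vanish, which (4.13) excludes throughout the interacting domain.

Appendix A proves the global statement. If $\max(\varepsilon_b,\varepsilon_w)>0$, every non-zero initial condition with $b,w\ge0$ flows to (4.8). This includes the pure 3-body and the pure modified 2-body Hamiltonians. Otherwise all these initial conditions flow to the Gaussian point.

# 5 Higher Orders

## 5.1 Absence of a separatrix to all orders

By renormalizability (section 2.2), the RG functions are formal series in $b$ and $w$, with coefficients regular at the crossing point. By (2.6), the monomials $b^mw^n$ in $\beta_b+\varepsilon_bb$ have $m+2n\ge2$. Those in $\beta_w+\varepsilon_ww$ have $m+2n\ge3$.

Put $w=bg$ and give degree one to each of $b$, $g$, $\varepsilon_b$, $\varepsilon_w$. The monomial $b^mw^n/b=b^{m+n-1}g^n$ has degree $m+2n-1$. Hence

$$\begin{aligned}
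F_1&\equiv\beta_b/b=-\varepsilon_b+5b-\tfrac34g+(\text{degree}\ge2)\ ,\\
F_2&\equiv\beta_w/b=-\varepsilon_wg+\tfrac{21}2bg-\tfrac32b^2+(\text{degree}\ge3)
\end{aligned} \tag{5.1}$$

are again formal power series.

For every $(\varepsilon_b,\varepsilon_w)\ne(0,0)$, the leading parts vanish at $b_1=b^\star$, given by (4.8), and $g_1=\frac43X$. Their Jacobian there is

$$J=\begin{pmatrix}5&-\frac34\\[2pt] 14X-3b_1&Y\end{pmatrix}\ ,\qquad \det J=5Y+\frac{21}2X-\frac94b_1=\frac12\sqrt R\ . \tag{5.2}$$

Write $b=\sum_kb_k$ and $g=\sum_kg_k$, with $b_k$ and $g_k$ homogeneous of degree $k$. For $k\ge2$, the terms of degree $k$ in $F_1$ and of degree $k+1$ in $F_2$ express $J\,(b_k,g_k)^T$ as a polynomial in $\varepsilon_b,\varepsilon_w$ and the lower orders. By induction, $b_k$ and $g_k$ are uniquely determined, and are polynomials in $\varepsilon_b$, $\varepsilon_w$ and $R^{\pm1/2}$. Therefore

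$$\nu^\star=\nu+\sum_{k\ge1}\nu_k(\varepsilon_b,\varepsilon_w)\ , \tag{5.3}$$

where every $\nu_k$ is homogeneous of degree $k$ and **real-analytic away from the crossing point**. No order of the expansion is singular on a line.

Stability is also preserved. At a fixed point $\det\Omega$ equals exactly $b$ times the Jacobian determinant of $(F_1,F_2)$. That determinant and $\operatorname{tr}\Omega$ are positive and of order $\varepsilon$, up to and including the boundary of the interacting domain. Corrections of order $\varepsilon^2$ cannot change their signs.

## 5.2 Relation to the two ordinary $\varepsilon$-expansions

At $b=0$ only the monomials with $m+n=1$ survive in (5.1). Thus, to all orders,

$$F_1=-\varepsilon_b-\Big(\frac34+\mathcal O(\varepsilon)\Big)g\ ,\qquad F_2=-\varepsilon_w\,g\ . \tag{5.4}$$

These equations have a solution with $b=0$ on each of the two critical half-lines, $\varepsilon_w=0>\varepsilon_b$ and $\varepsilon_b=0>\varepsilon_w$. In both cases it agrees with $(b_1,g_1)$ at leading order. By uniqueness, all $b_k$ and all $\nu_k$ vanish there.

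The branch (5.3) is therefore the fixed point which leaves the Gaussian one along *both* critical lines. Expanding it about these lines gives the 3-body $\varepsilon$-expansion for $D<4/3$, and the modified 2-body $\varepsilon$-expansion for $D>4/3$.

This fixes the behaviour of both expansions as $D\to4/3$. Note that $2\varepsilon_b-\varepsilon_w=3D-4$. For $D>4/3$, homogeneity gives

$$\nu_k=\sum_{n\ge1}c_{kn}\,\varepsilon_b^n\,(3D-4)^{k-n}\ , \tag{5.5}$$

and similarly with $\varepsilon_w$ for $D<4/3$. The $n$-th coefficient of either expansion thus has a pole of order at most $n-1$ at $D=4/3$. The coefficient of this leading pole comes from $\nu_1$ alone, so (1.4) sums the leading poles of all orders.

Iterating (1.3) once, and keeping the most singular part of each coefficient, we get

$$\nu^\star-\nu\simeq\frac{\varepsilon_b}{10}+\frac{9\,\varepsilon_b^2}{2000\,(3D-4)}+\dots\qquad(D>4/3)\ , \tag{5.6}$$

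$$\nu^\star-\nu\simeq\frac{\varepsilon_w}{21}+\frac{\varepsilon_w^2}{1029\,(4-3D)}+\dots\qquad(D<4/3)\ . \tag{5.7}$$

The first terms reproduce the limits $B(4/3)=1/30$ and $A(4/3)=2/63$ of the single-coupling coefficients of [5]. The second terms are new.

The poles explain why neither limit is the correct slope at $D=4/3$: the limits $\varepsilon\to0$ and $D\to4/3$ do not commute. What remains of the separatrix is a pair of complex branch points, at $21\varepsilon_b=10\varepsilon_w\,e^{\pm i\theta}$ with $\cos\theta=67/70$.

# 6 Results for the Exponents

## 6.1 The crossover exponent

The last line of table 1 gives

$$t_0=\mu^{2D-\nu d}\,Z^{d/2}\Big(1+\frac32\frac b{\varepsilon_b}\Big)\,t\ ,\qquad \beta_t=-\Big(2D-\nu d-\frac92\,b\Big)\,t\ . \tag{6.1}$$

The Θ-region of a membrane of volume $\mathcal V$ has width $|t|\sim\mathcal V^{-\phi}$, where

$$\phi=\frac{2D-\nu d-9\,(\nu^\star-\nu)}{D}+\mathcal O(\varepsilon^2)\ . \tag{6.2}$$

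Equations (1.4), (4.11) and (6.2) give $\nu^\star$, $\omega_\pm$ and $\phi$ in every direction from the crossing point.

## 6.2 The line $D=4/3$

Here $\varepsilon_b=\bar\varepsilon/3$ and $\varepsilon_w=2\bar\varepsilon/3$, with $\bar\varepsilon=6-d$. Hence $R=37\varepsilon_b^2$. Table 2 compares the exponents with those which follow from the flow equations of [5].

| | complete 1-loop flow | without the triangle |
|---|---|---|
| $\nu^\star-\frac13$ | $\dfrac{41+\sqrt{37}}{1233}\,\bar\varepsilon\approx0.0382\,\bar\varepsilon$ | $\bar\varepsilon/30$ |
| $\phi-\frac12$ | $-\dfrac{3\sqrt{37}-14}{548}\,\bar\varepsilon\approx-0.0078\,\bar\varepsilon$ | $+\bar\varepsilon/40$ |
| $\omega_+$ | $\bar\varepsilon/3$ | $\bar\varepsilon/3$ |
| $\omega_-$ | $\dfrac{37+41\sqrt{37}}{1233}\,\bar\varepsilon\approx0.232\,\bar\varepsilon$ | $\bar\varepsilon/30$ |

Table 2: Exponents at $D=4/3$, to first order in $\bar\varepsilon=6-d$.

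The correction to $\phi$ changes sign, and the leading correction-to-scaling exponent is about seven times larger.

## 6.3 Logarithmic corrections at the crossing point

Let $\varepsilon_b=\varepsilon_w=0$ and $\ell=-\ln\mu$. As functions of $\ln\ell$, the variables $\ell b$ and $\ell^2w$ obey the IR flow of (4.2) and (4.3) with $(\varepsilon_b,\varepsilon_w)$ replaced by $(1,2)$. Higher loops are suppressed by $1/\ell$.

By section 4.3, $\ell b$ therefore tends to $2(41+\sqrt{37})/411$. Integrating (4.4) over $\ell$ gives

$$\big\langle(r(x)-r(0))^2\big\rangle\sim|x|^{2/3}\,(\ln|x|)^{2(41+\sqrt{37})/411}\ . \tag{6.3}$$

The exponent of the logarithm is irrational, approximately $0.229$. Without the triangle it would be $1/5$.

# 7 Conclusions

The complete 1-loop flow near $D=4/3$, $d=6$ has one interacting Θ fixed point, at which both interactions are present. Its size exponent (1.4) is analytic throughout the interacting domain, and so is every higher order of the double expansion.

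Away from the crossing point, the single-coupling calculations of [3, 5] remain valid. They give a stable fixed point just below the critical dimension for $1\le D<4/3$ and for $4/3<D<2$. Section 5 joins these two families. One can therefore go from Θ-polymers in $d=3-\varepsilon$ to Θ-membranes with $D$ arbitrarily close to 2, inside the perturbative domain, without meeting a transition. In this sense the 3-body and modified 2-body Θ-points form a single universality class.

These results are perturbative. They do not determine $\nu^\star$ at $D=2$, $d=3$, and they do not exclude a new transition far below the critical dimensions. They do show that such a transition would not be the continuation of a separatrix from the crossing point. Of the 2-loop terms we have obtained only the poles (5.6) and (5.7); the rest involves integrals over clusters of three and four points, which we have not evaluated.

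# Appendix

## A Global Structure of the Flow

Let a dot denote the derivative with respect to $\ell=-\ln\mu$, so that $\dot b=-\beta_b$ and $\dot w=-\beta_w$.

On the half-axis $b=0$, $w>0$ we have $\dot b>0$. On the half-axis $w=0$, $b>0$ we have $\dot w>0$. Every non-zero trajectory starting in the closed quadrant thus enters the open quadrant and stays there.

*The Gaussian domain.* If $\varepsilon_b,\varepsilon_w\le0$, the function $V=b^2+w$ satisfies

$$\dot V=2\varepsilon_bb^2+\varepsilon_ww-\frac{17}2b^3-9bw\le0\ . \tag{A.1}$$

The inequality is strict for $b>0$, and the only invariant subset of $b=0$ is the origin. By LaSalle's principle all trajectories tend to the origin.

Assume from now on that $\max(\varepsilon_b,\varepsilon_w)>0$. In the open quadrant we may use $g=w/b$:

$$\dot b=b\Big(\varepsilon_b-5b+\frac34g\Big)\ ,\qquad \dot g=\varepsilon_gg-\frac{11}2bg-\frac34g^2+\frac32b^2\ . \tag{A.2}$$

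*Trajectories are bounded.* Consider the rectangle $b\le M$, $g\le2M$. On the side $b=M$ we have $\dot b/b\le\varepsilon_b-\frac72M$. On the side $g=2M$ we have $\dot g\le2\varepsilon_gM-\frac32M^2$. Both bounds are negative for large $M$, so large rectangles are never left.

*There is no periodic orbit.* We have

$$\frac{\partial}{\partial b}\frac{\dot b}{bg}+\frac{\partial}{\partial g}\frac{\dot g}{bg}=-\frac5g-\frac3{4b}-\frac{3b}{2g^2}<0\ , \tag{A.3}$$

and Dulac's criterion [9] applies.

*No non-zero trajectory tends to the origin.* In the quadrant,

$$\dot b\ge(\varepsilon_b-5b)\,b\ ,\qquad \dot w\ge\Big(\varepsilon_w-\frac{21}2b\Big)w\ . \tag{A.4}$$

Near the origin, therefore, one of the two couplings is increasing.

We now apply the Poincaré–Bendixson theorem [9] in the $(b,w)$ plane. It states that, when there are finitely many fixed points, the limit set of a bounded trajectory is a fixed point, a periodic orbit, or a union of fixed points and of orbits joining them. The closed quadrant contains only two fixed points, the origin and (4.8). Periodic orbits and orbits ending at the origin have been excluded. Hence the limit set contains (4.8). Since this point is a sink, the trajectory converges to it.

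## B The Vertex Divergences from One Determinant

Consider a solution of membranes at uniform density $\rho$. Its interaction energy density is $t\rho^2+b(\nabla\rho)^2+w\rho^3$, and the free density fluctuations have variance $\rho S(p)$. As for polymer solutions [10], the 1-loop free energy density is

$$f_1=\frac12\int_p\ln\Big[1+2\rho\,(t+bp^2+3w\rho)\,S(p)\Big]\ . \tag{B.1}$$

By (3.9), at the crossing point

$$\int_pp^2S^2\simeq\frac34\ln\frac L{a_0}\ ,\qquad \int_pp^6S^3\simeq\frac98\ln\frac L{a_0}\ . \tag{B.2}$$

Expanding the logarithm to third order, we find that the logarithmic divergence of $f_1$ is

$$\Big[-\frac32\,tb\,\rho^2-\frac92\,bw\,\rho^3+\frac32\,b^3\rho^3\Big]\ln\frac L{a_0}\ . \tag{B.3}$$

These terms are cancelled exactly by the counterterms in (6.1) and (4.1). The same determinant thus gives both the coefficient $9/2$, already present in [5], and the new coefficient $3/2$.
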